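\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\so}{\mathop{\mathfrak{so}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sol}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\mathfrak c}
\newcommand{\cl}[1]{\overline{#1}}
\title{Closed subspaces of countably compact sequential groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming CH, we show that a separable space embeds as a closed subspace in a countably compact sequential group if and only if it is countably compact and sequential and all its finite powers are normal. Every compact sequential space of size at most $\C$ embeds in such a group, every first countable compact space embeds in a countably compact Fr\'echet group, and every sequential order $\sigma\leq\omega_1$ is realized. This answers two questions of Shakhmatov and Shibakov. Assuming $\mathfrak p>\omega_1$, we show that every separable countably compact group of countable tightness is compact and metrizable. Under Martin's Axiom the existence of a countably compact sequential non Fr\'echet group is therefore equivalent to CH.
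\end{abstract}

\section{Introduction and notation.}

A compact group whose topology is determined by its convergent sequences, or merely by its countable subsets, is metrizable (see~\cite{AT}). It is an old problem how much of this remains true for countably compact groups. The $\Sigma$-product of $\omega_1$ circles is countably compact, Fr\'echet and not metrizable, but its separable closed subspaces are still compact and metrizable. Under CH, Hajnal and Juh\'asz~\cite{HJ} constructed an infinite hereditarily separable countably compact group with no nontrivial convergent sequences. Shakhmatov asked whether a countably compact sequential group must be Fr\'echet, and which sequential orders such a group can have (\cite{Sha}, Questions~7.4 and~7.5; see~\cite{HS} for a later survey).

Shibakov~\cite{Shi1} built a forcing extension in which all countably compact sequential groups are Fr\'echet. Shakhmatov and Shibakov~\cite{SS} then used $\diamondsuit$ to construct countably compact sequential groups of all sequential orders. They asked whether CH is enough for this, and whether it is consistent that such a group contains even one compact subspace that is not Fr\'echet (\cite{SS}, Questions~1 and~2).

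In this paper we determine the separable closed subspaces of countably compact sequential groups, both under CH and under $\mathrm{MA}+\neg\mathrm{CH}$. Under CH the group structure imposes exactly one restriction, the normality of finite powers, and on compact spaces of size at most $\C$ it imposes none (Theorem~\ref{t.embed}). The group containing a given infinite space $Z$ can be chosen to have sequential order exactly $\sup_n\so(Z^n)$. Positive answers to both questions follow (Corollary~\ref{c.order}).

Under $\mathfrak p>\omega_1$ the only separable closed subspaces are the compact metrizable ones, even if the group is only assumed to be countably tight (Theorem~\ref{t.p}). This gives the conclusion of~\cite{Shi1} for a wider class of groups, from a standard axiom and with a short proof that does not depend on the rest of the paper. Together with~\cite{HJ}, it shows that the Moore--Mr\'owka problem for countably compact groups (does countable tightness imply sequentiality?) is undecidable in ZFC.

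Several ideas below come from earlier work. Building a precompact topology together with a countably generated family of small sets, one convergent sequence at a time, is the scheme of~\cite{SS} and~\cite{Shi2}. Making a sparse sequence converge is in the spirit of~\cite{PZ}. We replace $\diamondsuit$ by a version of the final density of~\cite{HJ}, taken modulo the small sets. Compact spaces of all sequential orders were first obtained from CH by Bashkirov~\cite{Ba}; we include a construction because we need to control their powers. The main new tool is an interpolation property of solenoid-valued characters that survives the addition of convergent sequences (Lemma~\ref{l.step}).

All spaces and topological groups are Tychonoff, and $C(Z)$ is the set of continuous real functions on $Z$. For general topology see~\cite{En}.

\begin{definition}
For $A\subseteq X$ let $[A]_0=A$, let $[A]_{\alpha+1}$ be the set of limits of convergent sequences from $[A]_\alpha$, and take unions at limit ordinals. The space $X$ is {\em sequential} if $\cl A=[A]_{\omega_1}$ for every $A$. Its {\em sequential order} $\so(X)$ is then the least $\sigma$ such that $\cl A=[A]_\sigma$ for every $A$. It is {\em Fr\'echet} if $\so(X)\leq1$.
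\end{definition}

Sequential spaces are countably tight, their quotients and closed subspaces are sequential, and they are sequentially compact whenever they are countably compact. A $\Sigma$-product of compact metrizable spaces is sequentially compact and Fr\'echet~\cite{No}. The following standard facts will be used repeatedly.

\begin{lemma}\label{l.lift}
Let $f:X\to X'$ be continuous and let $X$ be sequentially compact.
\begin{itemize}
\item[\rm(a)] $f([A]_\alpha)=[f(A)]_\alpha$ for all $A$ and $\alpha$. In particular, if $f^{-1}(f(x))=\{x\}$ and $f(x)\in[f(A)]_\alpha$, then $x\in[A]_\alpha$.
\item[\rm(b)] If $X'$ is sequential, then $f$ is closed. If the fibers of $f$ are sequential as well, then $X$ is sequential.
\item[\rm(c)] If $X$ and $X'$ are sequential and $f$ is onto, then $\so(X')\leq\so(X)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $f(x_k)\to y$, then a subsequence of $(x_k)$ converges to a point of $f^{-1}(y)$. This gives (a) by induction, and (c) follows by applying (a) to full preimages. If $X'$ is sequential, then by (a) the images of sequentially closed sets are closed. Let $A$ be sequentially closed and $x\in\cl A$. For each closed neighborhood $U$ of $x$ the set $f(A\cap U)$ is closed, so it contains $f(x)$. Thus $x$ is in the closure of $A\cap f^{-1}(f(x))$. If the fiber is sequential, this set is closed and $x\in A$.
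\end{proof}

By (b), finite products of countably compact sequential spaces are countably compact and sequential. This leads to a restriction on subspaces of groups.

\begin{lemma}\label{l.normal}
If $Z$ is a closed subspace of a countably compact sequential group $H$, then $Z^n$ is normal for every $n$.
\end{lemma}
\begin{proof}
Since $H^n$ is again a countably compact sequential group, it suffices to show that $H$ is normal. Let $A,B\subseteq H$ be closed and disjoint. By Lemma~\ref{l.lift}(b) the set $A^{-1}B$ is closed, and it misses the identity. Take an open neighborhood $V$ of the identity with $VV^{-1}\cap A^{-1}B=\varnothing$. Then $AV\cap BV=\varnothing$.
\end{proof}

\section{Basic definitions.}

The groups of~\cite{SS} are boolean. In a countably compact boolean group every sequence converging to $0$ is summable, so a compact subspace brings many infinite sums with it, and these are hard to control. We use characters with values in a connected group. There, many small values can add up to a large one, and it turns out that only sums of bounded length need to be considered.

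Let $\Sol=\mathrm{Hom}(\Q,\mathbb R/\mathbb Z)$ be the solenoid, the dual of the discrete group $\Q$. It is a compact connected metrizable group and a vector space over $\Q$, with $(qt)(r)=t(qr)$. Its continuous characters are the maps $t\mapsto(qt)(1)$, $q\in\Q$. Write $\|t\|$ for the distance from $t(1)$ to $0$ in $\mathbb R/\mathbb Z$, and put $|t|=\sum_{n\geq1}2^{1-n}\|t/n!\|$. Then $|s-t|$ is a metric for $\Sol$ and $\|t\|\leq|t|$. We note two facts.
\begin{itemize}
\item[(1)] If $\|t\|\leq3/10$ and $\|2t\|\leq3/10$, then $\|t\|\leq3/20$.
\item[(2)] For every neighborhood $O$ of $0$ in $\Sol$, only finitely many $q\in\Q$ satisfy $\|qt\|\leq3/10$ for all $t\in O$.
\end{itemize}
For (2), observe that these characters are equicontinuous by repeated use of the argument for (1), and that the dual of $\Sol$ is discrete.

A {\em bornology} on a $\Q$-vector space $E$ is a family $\B$ of subsets of $E$, called {\em bounded}, that contains the finite sets and is closed under subsets, finite unions, sums $B+B'$ and multiples $qB$. Let $Q_k$ be the set of fractions $a/b$ with $1\leq|a|\leq k$ and $1\leq b\leq k$. For $D\subseteq E$ let $D^{(k)}$ be the set of all sums $\sum_{d\in s}q_dd$, where $s\subseteq D$, $|s|\leq k$ and $q_d\in Q_k$. The bornology $\B[D]$ generated by $\B$ and $D$ consists of the subsets of the sets $B+D^{(k)}$, $B\in\B$, $k\in\omega$.

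\begin{definition}
Let $\B$ be a bornology on $E$ with a cofinal sequence $0\in B_0\subseteq B_1\subseteq\cdots$. Give the group of all linear maps $E\to\Sol$ the complete metrizable topology of uniform convergence on bounded sets, and let $Y$ be a closed subgroup. The {\em polar} of $W\subseteq Y$ is
$$W^\circ=\{\,g\in E:\|\psi(g)\|\leq1/4\text{ for all }\psi\in W\,\}.$$
Call $\T=(E,\B,Y)$ a {\em Kronecker triple} if the polar of every neighborhood of $0$ in $Y$ is bounded.
\end{definition}

The name refers to the next lemma, an analog of Kronecker's approximation theorem.

\begin{lemma}\label{l.kron}
Let $(E,\B,Y)$ be a Kronecker triple, $W$ a neighborhood of $0$ in $Y$, and $\varepsilon>0$. There is a $B\in\B$ such that for all $d\in E\setminus B$ and $g\in E$ some $q\in\Q$ has the following property: for every $t\in\Sol$ there is a $\psi\in W$ with $|\psi(d)-t|<\varepsilon$ and $|\psi(g)-qt|<\varepsilon$.
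\end{lemma}
\begin{proof}
Otherwise there are $d_k\notin B_k$ and $g_k$ for which no $q$ works. Choose symmetric neighborhoods $W_j$ of $0$ with $W_0\subseteq W$ and $W_{j+1}+W_{j+1}\subseteq W_j$. After passing to a subsequence, for each $j$ the closures of the sets
$$H_{j,k}=\{\,(\psi(d_k),\psi(g_k)):\psi\in W_j\,\}$$
converge in the Hausdorff metric, as $k\to\infty$, to a compact set $H_j\subseteq\Sol^2$. Since $0\in H_{j+1}$ and $H_{j+1}-H_{j+1}\subseteq H_j$, the set $H=\bigcap_jH_j$ is a closed subgroup.

Let $R$ be the set of all $(a,b)\in\Q^2$ such that $\{ad_k+bg_k:k\in\omega\}$ is bounded. This is a linear subspace that does not contain $(1,0)$, so $R\subseteq\Q\cdot(-q,1)$ for some $q$. Suppose the character $(a,b)$ of $\Sol^2$ vanishes on $H$. By compactness $\|as+bt\|<1/4$ on some $H_j$, and hence on $H_{j,k}$ for large $k$. Then $ad_k+bg_k\in W_j^\circ$ for large $k$, so $(a,b)\in R$.

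Thus every character that vanishes on $H$ vanishes at each point $(t,qt)$. By duality all these points lie in $H\subseteq H_0$. So $q$ works for all large $k$, a contradiction.
\end{proof}

\begin{lemma}\label{l.generic}
Let $(E,\B,Y)$ be a Kronecker triple and $\PP$ a countable family of unbounded subsets of $E$. For comeagerly many $\chi\in Y$, the set $P\cap\chi^{-1}(V)$ is unbounded for every $P\in\PP$ and every nonempty open $V\subseteq\Sol$.
\end{lemma}
\begin{proof}
The set of $\chi$ that map some point of $P\setminus B_k$ into $V$ is open. It is dense because, by Lemma~\ref{l.kron}, for any $W$ and $\varepsilon$ there is an $x\in P\setminus B_k$ such that $\{\psi(x):\psi\in W\}$ is $\varepsilon$-dense in $\Sol$. Intersect over all $k$, all $P$, and all $V$ in a countable base.
\end{proof}

\section{Sparse sequences and extensions}

We enlarge Kronecker triples in three ways: by adding a generator, by taking a union, and by making a sequence converge.

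\begin{definition}
A Kronecker triple $(E',\B',Y')$ {\em extends} $(E,\B,Y)$ if $E\subseteq E'$, $\B\subseteq\B'$, and
\begin{itemize}
\item[\rm(3)] restriction to $E$ maps $Y'$ onto a dense subgroup of $Y$;
\item[\rm(4)] for every open neighborhood $W$ of $0$ in $Y$, the polar of $\{\psi\in Y':\psi|E\in W\}$ is contained in $E$.
\end{itemize}
\end{definition}

By (3), the polar in (4) is then equal to $W^\circ$. The relation is transitive.

For a new vector $e$ let $\T\oplus e$ be the triple on $E\oplus\Q e$ whose bounded sets are the subsets of the sets $B+Fe$, with $B\in\B$ and $F\subseteq\Q$ finite, and whose group consists of all linear $\psi$ with $\psi|E\in Y$. This group is $Y\times\Sol$. By (2), $\T\oplus e$ is a Kronecker triple, and it extends $\T$.

\begin{lemma}\label{l.limit}
Let $\lambda<\omega_1$ be a limit ordinal and let $\T_\alpha=(E_\alpha,\B_\alpha,Y_\alpha)$, $\alpha<\lambda$, be Kronecker triples, each extending the earlier ones. Put $E=\bigcup E_\alpha$, $\B=\bigcup\B_\alpha$, and let $Y$ consist of all $\psi$ such that $\psi|E_\alpha\in Y_\alpha$ for every $\alpha$. Then $(E,\B,Y)$ is a Kronecker triple extending every $\T_\alpha$.
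\end{lemma}
\begin{proof}
We may assume $\lambda=\omega$. The group $Y$ is the inverse limit of the groups $Y_n$. Choose complete metrics on these so that restrictions do not increase distances. Given $\psi_n\in Y_n$ and $\varepsilon>0$, use (3) to pick $\psi_{l+1}\in Y_{l+1}$, $l\geq n$, whose restriction to $E_l$ is within $2^{-l-1}\varepsilon$ of $\psi_l$. The maps $\psi_l$ converge in every $Y_j$, and their limit is an element of $Y$ whose restriction to $E_n$ is within $\varepsilon$ of $\psi_n$. This proves (3).

Every neighborhood of $0$ in $Y$ contains a set $W'=\{\psi\in Y:\psi|E_n\in W\}$, where $W$ is an open neighborhood of $0$ in some $Y_n$. Let $g\in(W')^\circ\cap E_l$, $l\geq n$. By density $g$ is in the polar of $\{\psi\in Y_l:\psi|E_n\in W\}$, which is $W^\circ$. This proves (4) and shows that polars are bounded.
\end{proof}

For the rest of the section fix a Kronecker triple $\T=(E,\B,Y)$.

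\begin{definition}
For a sequence $D=(d_n)$ in $E$ put
$$W_n=\{\,\psi\in Y:|\psi(x)|\leq2^{-n}\text{ for all }x\in B_n\cup\{d_i:i<n\}\,\}.$$
Call $D$ {\em sparse} if for every $n$
\begin{itemize}
\item[\rm(5)] for each $g\in E$ there is a $q\in\Q$ such that for every $t\in\Sol$ some $\psi\in W_n$ satisfies $|\psi(d_n)-t|\leq2^{-n}$ and $|\psi(g)-qt|\leq2^{-n}$;
\item[\rm(6)] $qd_n\notin B_n+\{d_i:i<n\}^{(n)}$ for all $q\in Q_n$.
\end{itemize}
\end{definition}

By Lemma~\ref{l.kron}, both conditions hold as soon as $d_n$ avoids a bounded set that depends on the earlier terms. So every sequence that eventually leaves each bounded set has a sparse subsequence. Subsequences of sparse sequences are sparse. A sparse sequence is injective, and we identify it with its range.

\begin{lemma}\label{l.indep}
Let $D$ be sparse, $B\in\B$ and $k\in\omega$. There is an $n_0$ such that whenever $\sum_{i\in s}q_id_i\in B$ with $|s|\leq k$ and $q_i\in Q_k$, all elements of $s$ are less than $n_0$. In particular, $D^{(k)}\cap B$ is finite.
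\end{lemma}
\begin{proof}
Take $n_0\geq k$ with $B\subseteq B_{n_0}$. If $n=\max s\geq n_0$, then (6) fails at $n$.
\end{proof}

The values of a character along a sparse sequence can be prescribed almost freely, with a predictable effect on its value at one further point.

\begin{lemma}\label{l.interp}
Let $D$ be sparse, $g\in E$ and $m\in\omega$. There is a decomposition $g=g'+\sum_{n\geq m}q_nd_n$, with almost all $q_n=0$, such that for every $\chi\in Y$ and all $t_n\in\Sol$, $n\geq m$, some $\chi'\in Y$ satisfies
\begin{itemize}
\item[\rm(7)] $|\chi'(x)-\chi(x)|\leq2^{1-m}$ for $x\in B_m\cup\{d_i:i<m\}$;
\item[\rm(8)] $|\chi'(d_n)-t_n|\leq2^{1-n}$ for $n\geq m$;
\item[\rm(9)] $|\chi'(g)-\chi(g')-\sum_{n\geq m}q_nt_n|\leq2^{1-m}$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $l\geq m$ with $g\in B_l$. For $n\geq l$ put $g_n=g$ and $q_n=0$. For $n=l-1,\dots,m$ in turn, let $q_n$ be given by (5) for the point $g_{n+1}$, and put $g_n=g_{n+1}-q_nd_n$. Let $g'=g_m$. For $n\geq l$ too, $q_n$ witnesses (5) for $g_{n+1}$, since $|\psi(g)|\leq2^{-n}$ for every $\psi\in W_n$.

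Put $\chi_m=\chi$. Given $\chi_n$, apply (5) with $t=t_n-\chi_n(d_n)$ to find $\psi_n\in W_n$ with $|\psi_n(d_n)-t|\leq2^{-n}$ and $|\psi_n(g_{n+1})-q_nt|\leq2^{-n}$. For $\chi_{n+1}=\chi_n+\psi_n$ these inequalities read
$$|\chi_{n+1}(d_n)-t_n|\leq2^{-n},\qquad|\chi_{n+1}(g_{n+1})-\chi_n(g_n)-q_nt_n|\leq2^{-n}.$$
As $\psi_n\in W_n$, the maps $\chi_n$ converge to some $\chi'\in Y$ that satisfies (7) and (8). Summing the second inequality over $n\geq m$ gives (9).
\end{proof}

Put $Y[D]=\{\psi\in Y:\psi(d_n)\to0\}$ and $\T[D]=(E,\B[D],Y[D])$. The next lemma is the central step, and it is where the connectedness of $\Sol$ is used.

\begin{lemma}\label{l.step}
If $D$ is sparse, then $\T[D]$ is a Kronecker triple extending $\T$.
\end{lemma}
\begin{proof}
Uniform convergence on the members of $\B[D]$ means uniform convergence on $D$ and on the members of $\B$, so $Y[D]$ is closed. Lemma~\ref{l.interp} with $t_n=0$ and large $m$ gives (3), and (4) is trivial.

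A basic neighborhood of $0$ in $Y[D]$ has the form
$$W'=\{\,\psi\in Y[D]:|\psi(x)|\leq2\delta\text{ for all }x\in B\cup D\,\},$$
where $B\in\B$ and $\delta>0$. Fix $m$ with $B\subseteq B_m$ and $2^{1-m}\leq\min\{\delta,1/20\}$. Let $O=\{t\in\Sol:|t|\leq\delta\}$, and let $W$ be the set of all $\chi\in Y$ that map $B_m\cup\{d_i:i<m\}$ into $O$.

Let $g\in(W')^\circ$ and decompose it as in Lemma~\ref{l.interp}. If $\chi\in W$, all $t_n\in O$, and almost all $t_n=0$, then $\chi'\in W'$ by (7) and (8). Hence by (9)
\begin{equation}
\Big\|\chi(g')+\sum_{n\geq m}q_nt_n\Big\|\leq\frac14+\frac1{20}=\frac3{10}.\tag{10}
\end{equation}
Take a neighborhood $W_*$ of $0$ in $Y$ with $W_*+W_*\subseteq W$. By (1) and (10) with all $t_n=0$, the point $g'$ lies in the bounded set $W_*^\circ$.

Now take $\chi=0$. By (10), every nonzero $q_n$ lies in
$$F=\{\,q\neq0:\|qt\|\leq3/10\text{ for all }t\in O\,\},$$
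which is finite by (2). Since $\Sol$ is connected, $O$ generates $\Sol$. So for each $q\in F$ there is a $t^q\in O$ such that $(qt^q)(1)$ is represented by a real number $a_q\in(0,3/10]$.

We claim that $\sum_{q_n\neq0}a_{q_n}\leq3/10$. If not, some partial sum lies in $(3/10,3/5]$. Taking $t_n=t^{q_n}$ for the indices in that partial sum and $t_n=0$ otherwise contradicts (10). Thus the number of nonzero $q_n$ has a bound independent of $g$. It follows that $(W')^\circ\subseteq W_*^\circ+D^{(k)}$ for some $k$.
\end{proof}

\begin{lemma}\label{l.keep}
Let $\PP$ be a countable family of unbounded subsets of $E$. Every sparse sequence has a subsequence $D$ such that no member of $\PP$ belongs to $\B[D]$.
\end{lemma}
\begin{proof}
Take uncountably many pairwise almost disjoint infinite subsets of the sequence. It is enough to show that if $D',D''$ are two of them and $P\in\B[D']\cap\B[D'']$, then $P\in\B$. Removing finitely many terms changes neither bornology, so assume $D'\cap D''=\varnothing$. For suitable $B$ and $k$, each $p\in P$ can be written as $b'+v'=b''+v''$ with $b',b''\in B$, $v'\in(D')^{(k)}$ and $v''\in(D'')^{(k)}$. Then $v'-v''\in B-B$, and no terms cancel in this difference. By Lemma~\ref{l.indep} there are only finitely many possibilities for $v'$, so $P$ is bounded.
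\end{proof}

\section{The recursion}\label{s.rec}

In this section assume CH. Let $\T_0=(E_0,\B_0,Y_0)$ be a Kronecker triple such that $E_0$ is unbounded, $|E_0|,|Y_0|\leq\C$, and $Y_0$ separates the points of $E_0$. Subsets of $E_0$ carry the weakest topology in which all members of $Y_0$ are continuous. Put
$$G=E_0\oplus\bigoplus_{\beta<\omega_1}\Q e_\beta,\qquad E_\alpha=E_0\oplus\bigoplus_{\beta<\alpha}\Q e_\beta.$$
List all countable subsets of $G$ as $A_\alpha$, $\alpha<\omega_1$, so that $A_\alpha\subseteq E_\alpha$. Fix a countable base $\mathcal V$ of nonempty open subsets of $\Sol$.

For $\alpha<\omega_1$ we construct the following objects:
\begin{itemize}
\item a Kronecker triple $\T_\alpha=(E_\alpha,\B_\alpha,Y_\alpha)$ that extends the earlier ones;
\item a countable family $\PP_\alpha$, increasing with $\alpha$, of subsets of $E_\alpha$ that do not belong to $\B_\alpha$;
\item a map $\chi_\alpha\in Y_\alpha$, which is extended at later stages so that $\chi_\alpha|E_\gamma\in Y_\gamma$ for all $\gamma\geq\alpha$.
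\end{itemize}
Each $Y_\beta$ is a metrizable space of size at most $\omega_1$. By the usual bookkeeping, each stage $\alpha$ is assigned a nonempty open set $O_\alpha\subseteq Y_{\beta(\alpha)}$, $\beta(\alpha)\leq\alpha$, so that the assigned sets include a base of every $Y_\beta$.

Let $\PP_0=\{P_0\}$, where $P_0\subseteq E_0$ is countable and unbounded. At limit stages take unions and use Lemma~\ref{l.limit}. The passage from $\alpha$ to $\alpha+1$ has two steps.

{\em Choosing a character.} Put $R=A_\alpha$ if $A_\alpha\notin\B_\alpha$, and $R=P_0$ otherwise. By (3) and the Baire category theorem there is a $\chi_\alpha\in Y_\alpha$ with $\chi_\alpha|E_{\beta(\alpha)}\in O_\alpha$ that satisfies the conclusion of Lemma~\ref{l.generic} for $\PP_\alpha\cup\{R\}$. Let $\PP_{\alpha+1}$ consist of the sets $P$ and $P\cap\chi_\alpha^{-1}(V)$, where $P\in\PP_\alpha\cup\{R\}$ and $V\in\mathcal V$.

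{\em Choosing a sequence.} Let $h=(\chi_\beta)_{\beta\leq\alpha}:E_\alpha\to\Sol^{\alpha+1}$. By compactness there is a $t\in\Sol^{\alpha+1}$ such that $R\cap h^{-1}(U)\notin\B_\alpha$ for every neighborhood $U$ of $t$. Take $t=0$ if possible. Extend the characters by putting $\chi_\beta(e_\alpha)=t_\beta$ for $\beta\leq\alpha$. Put $w_\alpha=0$ if $t=0$, and $w_\alpha=e_\alpha$ otherwise.

Pick points $x_k\in R$ that eventually leave each member of $\B_\alpha$ and satisfy $h(x_k)\to t$. The members of $\PP_{\alpha+1}$ are unbounded in $\T_\alpha\oplus e_\alpha$. By Lemma~\ref{l.keep}, the sequence $(x_k-w_\alpha)$ has a subsequence $D_\alpha$, sparse in $\T_\alpha\oplus e_\alpha$, such that they remain unbounded in
$$\T_{\alpha+1}=(\T_\alpha\oplus e_\alpha)[D_\alpha].$$
This is a Kronecker triple extending $\T_\alpha$ by Lemma~\ref{l.step}. Each $\chi_\beta$, $\beta\leq\alpha$, tends to $0$ along $D_\alpha$, so it belongs to $Y_{\alpha+1}$. This completes the recursion.

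Give $G$ the group topology induced by the linear maps $\chi_\alpha:G\to\Sol$. Multiplication by each rational number is continuous, and every $D_\alpha$ converges to $0$. In the rest of the section, `bounded' refers to $\B=\bigcup_\alpha\B_\alpha$. The construction guarantees two properties.
\begin{itemize}
\item[(11)] For every $\beta$ the set $\{\chi_\alpha|E_\beta:\alpha<\omega_1\}$ is a dense subset of $Y_\beta$.
\item[(12)] If $P\in\PP_\delta$, $\delta\leq\alpha_1<\dots<\alpha_n$ and $V_1,\dots,V_n\in\mathcal V$, then the set $P\cap\bigcap_i\chi_{\alpha_i}^{-1}(V_i)$ is unbounded.
\end{itemize}

Let $K_n$, $n\in\omega$, be increasing and cofinal in $\B_0$. For a finite $s\subseteq\omega_1$ let $\B(s)$ be the bornology on $G$ that consists of the subsets of the sets
$$F+K_n+\sum_{\alpha\in s}D_\alpha^{(n)},\qquad F\subseteq G\text{ finite},\ n\in\omega.$$
Then $\B=\bigcup_s\B(s)$. Each $D_\alpha^{(n)}$ lies in a countable compact set. So every bounded set is contained in some $K+C$, where $K\in\B_0$ and $C\subseteq G$ is countable and compact.

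\begin{lemma}\label{l.top}
The group $G$ is Hausdorff and separable. Every $K\in\B_0$ inherits its original topology from $G$, and its closure in $G$ is contained in $E_0$.
\end{lemma}
\begin{proof}
By (12) the set $P_0$ is dense. By (11), every $\chi_\alpha|E_0$ is in $Y_0$, and every member of $Y_0$ is a uniform limit on $K$ of such maps. So the two topologies on $K$ agree.

Let $g\in E_\beta\setminus E_0$, and let $W$ be the open set of all $\psi\in Y_0$ with $\sup_{x\in K}\|\psi(x)\|<1/8$. By (4), the open set $\{\psi\in Y_\beta:\psi|E_0\in W,\ \|\psi(g)\|>1/4\}$ is nonempty. By (11) it contains some $\chi_\alpha|E_\beta$, so $g\notin\cl K$. Since $Y_0$ separates the points of $E_0$, it also follows that $\{0\}$ is closed.
\end{proof}

The recursion treats only countable sets. The next lemma shows that this is enough, although $\B$ is not countably generated.

\begin{lemma}\label{l.reflect}
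Every unbounded subset of $G$ has a countable unbounded subset.
\end{lemma}
\begin{proof}
We first claim that for $B\in\B(\varnothing)$, a finite $s$ and $k\in\omega$, only finitely many tuples $(v_\alpha)\in\prod_{\alpha\in s}D_\alpha^{(k)}$ have their sum in $B$. Use induction on $|s|$, and let $\gamma=\max s$. The possible values of $v_\gamma$ lie in
$$E_{\gamma+1}\cap\Big(B-\sum_{\alpha\in s\cap\gamma}D_\alpha^{(k)}\Big),$$
which is bounded in $\T_\gamma\oplus e_\gamma$. By Lemma~\ref{l.indep} they form a finite set $F$. Now apply the inductive hypothesis to $B-F$ and $s\cap\gamma$.

Suppose $P\in\B(s)\cap\B(s')$. Subtract the two representations of a point of $P$ and apply the claim to $s\cup s'$. The summands with indices in $s\setminus s'$ range over a finite set, so $P\in\B(s\cap s')$. Thus for every bounded $P$ there is a smallest $s=s(P)$ with $P\in\B(s)$, and $s(P)$ increases with $P$.

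Assume that all countable subsets $P$ of $A$ are bounded. The union $s$ of the sets $s(P)$ is finite, since otherwise $s(P)$ would be infinite for some countable union $P$. Put $L_n=K_n+\sum_{\alpha\in s}D_\alpha^{(n)}$. If $A\notin\B(s)$, choose $a_n\in A$ outside $\{a_i:i<n\}+L_n-L_n$. No translate of $L_m$ contains two points $a_i,a_n$ with $m\leq i<n$. So the countable set $\{a_n:n\in\omega\}$ is not in $\B(s)$, a contradiction. Hence $A$ is bounded.
\end{proof}

\begin{lemma}\label{l.conv}
Every unbounded $A\subseteq G$ contains an injective convergent sequence. If $A\cap U$ is unbounded for every neighborhood $U$ of $0$, then $0\in[A]_1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l.reflect} some $A_\alpha\subseteq A$ is unbounded. Then $D_\alpha+w_\alpha\subseteq A$ converges to $w_\alpha$.

For the second statement, consider neighborhoods of $0$ of the form $\bigcap_{\alpha\in s}\chi_\alpha^{-1}(V_\alpha)$, where $s$ is finite and $0\in V_\alpha\in\mathcal V$, and call $s$ the support. By Lemma~\ref{l.reflect} and a closing-off argument, there is a $\delta<\omega_1$ such that for every such $U$ with support in $\delta$, the set $A\cap U$ contains an unbounded $A_\beta$ with $\beta<\delta$. This $A_\beta$ belongs to $\PP_\delta$.

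Let $A'$ be the union of all $A_\beta\subseteq A$ with $\beta<\delta$. Every basic neighborhood of $0$ is an intersection $U\cap U'$, where the support of $U$ lies in $\delta$ and that of $U'$ lies in $\omega_1\setminus\delta$. By (12), $A'\cap U\cap U'$ is unbounded. Since $A'$ is countable, $A'=A_\gamma$ for some $\gamma$. At stage $\gamma$ we therefore had $R=A'$ and $t=0$. So $D_\gamma\subseteq A$, and $D_\gamma$ converges to $0$.
\end{proof}

All the sequential complexity of $G$ thus comes from the initial triple.

\begin{lemma}\label{l.transfer}
Let $1\leq\sigma\leq\omega_1$. Suppose $\B_0$ has a cofinal family of sets $K$ such that, for every countable compact space $C$, the product $K\times C$ is sequentially compact and sequential of order at most $\sigma$. Then $G$ is sequentially compact and sequential, and $\so(G)\leq\sigma$.
\end{lemma}
\begin{proof}
A bounded sequence lies in a sequentially compact set $K+C$. An unbounded sequence has a convergent subsequence by Lemma~\ref{l.conv}.

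By translation it remains to show that $0\in\cl A$ implies $0\in[A]_\sigma$. By Lemma~\ref{l.conv} we may assume that $A\subseteq K+C$, where $K\in\B_0$ and $C$ is countable and compact. Let $F=\{(u,v)\in K\times C:u+v\in A\}$. By the compactness of $C$, the closure of $F$ in $G\times C$ contains a point $(-v,v)$. By Lemma~\ref{l.top}, $-v\in E_0$. Take a member $K'$ of the cofinal family that contains $K\cup\{-v\}$. Then $(-v,v)\in[F]_\sigma$ in $K'\times C$, and applying addition gives $0\in[A]_\sigma$.
\end{proof}

\section{The initial triple}\label{s.seed}

In this section assume CH, and let $Z$ be an infinite countably compact sequential space such that $|Z|,|C(Z)|\leq\C$ and all finite powers of $Z$ are normal. Put $\sigma=\sup_n\so(Z^n)$.

Let $\Q^{(Z)}$ be the vector space with basis $Z$. For $u=\sum u_zz$ and $f\in C(Z)$ put $u(f)=\sum u_zf(z)$ and $\|u\|_1=\sum|u_z|$. Give $\Q^{(Z)}$ the weakest topology in which all the maps $u\mapsto u(f)$ are continuous. Normality is used only in the next lemma. It plays a similar role in Tkachenko's work on free topological groups of pseudocompact spaces.

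\begin{lemma}\label{l.closed}
For $\epsilon\in\{-1,0,1\}^n$, the map $\varphi:Z^n\to\Q^{(Z)}$ given by $\varphi(z_1,\dots,z_n)=\sum\epsilon_lz_l$ is closed.
\end{lemma}
\begin{proof}
Since $Z^n$ is pseudocompact, $\beta(Z^n)=(\beta Z)^n$ by Glicksberg's theorem~\cite{Gl}. Let $F\subseteq Z^n$ be closed and $u\in\cl{\varphi(F)}$. By compactness there is a $p$ in the closure of $F$ in $(\beta Z)^n$ such that $\sum\epsilon_lf^\beta(p_l)=u(f)$ for all $f\in C(Z)$, where $f^\beta$ extends $f$ to $\beta Z$. Thus $\sum\epsilon_lp_l=u$ as formal sums of points of $\beta Z$.

In particular, for each $w\in\beta Z\setminus Z$ the numbers $\epsilon_l$ with $p_l=w$ add up to $0$. Replacing all occurrences of each such $w$ by one nearby point of $Z$ shows that $p$ is in the closure of $\varphi^{-1}(u)$. Disjoint closed subsets of the normal space $Z^n$ have disjoint closures in $\beta(Z^n)$. Hence $F\cap\varphi^{-1}(u)\neq\varnothing$.
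\end{proof}

The space $\Q^{(Z)}$ alone does not give a Kronecker triple: when $Z$ is an arc, continuous characters put no bound on the denominators of the elements of a polar. We repair this by passing to a zero-dimensional cover of $Z$ with metrizable fibers, a device that we believe goes back to A.~V.~Ivanov's work on first countable compacta. The fibers are placed in cosets of a subgroup $N$, which will be factored out at the end.

Let $\iota:\mathbb R\to\Sol$ be the continuous linear injection $\iota(x)(r)=xr\bmod1$. Put $\theta=\iota(1)$ and $\Delta=\{t\in\Sol:t(1)=0\}$. Then $\Delta$ is a compact zero-dimensional group, the subgroups $k!\Delta$ shrink to $0$, and $q\theta\in\Delta$ if and only if $q\in\mathbb Z$.

Choose $f_\alpha\in C(Z)$, $\alpha<\omega_1$, so that
\begin{itemize}
\item[(13)] for each $z\in Z$ the set $\{\alpha:f_\alpha(z)=0\}$ is countable;
\item[(14)] for each finite $F\subseteq Z$ and $z\in F$ there are uncountably many $\alpha$ such that $f_\alpha(z)>0$ and $f_\alpha<0$ on $F\setminus\{z\}$.
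\end{itemize}
To do this, write $Z=\{z_\beta:\beta<\omega_1\}$ and list each pair $(F,z)$ uncountably often. At step $\alpha$ take a function as in (14), and add a small constant so that it does not vanish at any $z_\beta$ with $\beta<\alpha$.

Put $s_\alpha(z)=1$ if $f_\alpha(z)>0$, and $s_\alpha(z)=0$ otherwise. Let
$$Z'=\{\,(z,i)\in Z\times2^{\omega_1}:i_\alpha=s_\alpha(z)\text{ whenever }f_\alpha(z)\neq0\,\}.$$
This is a closed subset of $Z\times2^{\omega_1}$, so the projection $Z'\to Z$ is a closed surjection. Its fibers are compact and metrizable by (13). Also, $Z'$ is sequentially compact: if $z_k\to z$ and the points $i^k$ converge on the countably many coordinates $\alpha$ with $f_\alpha(z)=0$, then the sequence $(z_k,i^k)\in Z'$ converges.

We work in the product $\Q^{(Z)}\times\Sol^{\omega_1}$. Let $N$ be the subgroup of all $(0,a)$ such that $a\in\Delta^{\omega_1}$ has countable support. Let $j(z,i)=(z,(i_\alpha\theta)_{\alpha<\omega_1})$ for $(z,i)\in Z'$. For $m,n\geq1$ put
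$$K_{m,n}=\frac1m\Big(N+\Big\{\sum_{l=1}^n\epsilon_lj(y_l):\epsilon_l\in\{-1,0,1\},\ y_l\in Z'\Big\}\Big).$$
The union $E_0$ of these sets is a vector space of size $\C$, and their subsets form a bornology $\B_0$ in which $E_0$ is unbounded. By (13), every $(u,a)\in E_0$ satisfies
\begin{equation}
a_\alpha=\Big(\sum_zu_zs_\alpha(z)\Big)\theta\quad\text{for all but countably many }\alpha.\tag{15}
\end{equation}
So two points of $K_{1,n}$ with the same first coordinate differ by an element of $N$. Likewise, if $(u,a)\in E_0$, $a\in\Delta^{\omega_1}$, and $u$ has integer coefficients with $\|u\|_1\leq n$, then $(u,a)\in K_{1,n}$.

Let $Y_0$ be the closure, under uniform convergence on bounded sets, of the group generated by the maps
$$(u,a)\mapsto\iota(u(f))\quad(f\in C(Z)),\qquad(u,a)\mapsto a_\alpha\quad(\alpha<\omega_1).$$
Then $|Y_0|\leq\C$ and $Y_0$ separates points. Each $u(f)$ is bounded on $K_{m,n}$, and $\iota$ is an embedding on compact intervals. So $Y_0$ induces on $K_{m,n}$ the topology inherited from the product.

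\begin{lemma}\label{l.seed}
$(E_0,\B_0,Y_0)$ is a Kronecker triple.
\end{lemma}
\begin{proof}
Let $W$ be a neighborhood of $0$ in $Y_0$. There is an $\eta>0$ such that $W$ contains all maps $\iota(u(f))$ with $\sup|f|\leq\eta$. On $K_{m,n}$ every $a_\alpha$ lies in $\frac1m\Delta$. So there is also an integer $l\geq1$ such that $W$ contains all integer multiples of all the maps $la_\alpha$.

Let $(u,a)\in W^\circ$. Considering $rf$ for $r\in[0,1]$, we get $|u(f)|\leq1/4$ whenever $\sup|f|\leq\eta$. Thus $\|u\|_1\leq1/(4\eta)$. All integer multiples of $(la_\alpha)(1)$ are within $1/4$ of $0$, so $la_\alpha\in\Delta$ for every $\alpha$. By (14) and (15), for each $z$ in the support of $u$ there is an $\alpha$ with $a_\alpha=u_z\theta$. So $lu_z\in\mathbb Z$. It follows that $(u,a)\in K_{l,n'}$ for any $n'\geq l/(4\eta)$.
\end{proof}

\begin{lemma}\label{l.seedorder}
For every countable compact space $C$, the product $K_{m,n}\times C$ is sequentially compact and sequential, of order at most $\sigma$.
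\end{lemma}
\begin{proof}
Multiplication by $m$ is a homeomorphism, so let $K=K_{1,n}$. The space $K\times C$ is a continuous image of the sequentially compact space
$$X=(Z')^n\times\{-1,0,1\}^n\times N\times C.$$
The image of $K\times C$ under the projection to $\Q^{(Z)}$ is a quotient of $Z^n\times\{-1,0,1\}^n$ by Lemma~\ref{l.closed}, so it is sequential. The fibers of this projection, and those of the projection $X\to Z^n$, are products of $N$ with compact metrizable spaces, and so are Fr\'echet. By Lemma~\ref{l.lift}(b), both $K\times C$ and $X$ are sequential. By Lemma~\ref{l.lift}(c) it suffices to prove that $\so(X)\leq\sigma$.

Let $x\in\cl A$ in $X$. We may assume that $A$ is countable. Take a countable $J\subseteq\omega_1$ that contains the supports of the $N$-coordinates of all points of $A\cup\{x\}$, and all $\alpha$ such that $f_\alpha$ vanishes at one of the $n$ points of $Z$ determined by $x$. Let $X_0\subseteq X$ be the closed set of points whose $N$-coordinate is supported in $J$. Consider the projection
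$$X_0\to Z^n\times M,\qquad M=(2^J)^n\times\{-1,0,1\}^n\times\Delta^J\times C.$$
By the definition of $Z'$, no other point of $X_0$ has the same image as $x$.

The space $M$ is compact, metrizable and zero-dimensional. So there is a continuous map $M\to\omega+1$ that sends the $M$-coordinate of this image, and no other point, to $\omega$. We obtain a continuous $f:X_0\to Z^n\times(\omega+1)$ with $f^{-1}(f(x))=\{x\}$. Since $Z$ contains a nontrivial convergent sequence, $Z^n\times(\omega+1)$ is a closed subspace of $Z^{n+1}$. Hence $f(x)\in[f(A)]_\sigma$, and $x\in[A]_\sigma$ by Lemma~\ref{l.lift}(a).
\end{proof}

\section{Ranks and finite powers}

To prescribe the sequential order of the group we need a compact space whose finite powers all have the same order. The general estimate for products in~\cite{NS} is a sum of the orders of the factors. For the spaces below it can be replaced by a maximum.

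\begin{definition}
A {\em ranked space} is a compact space $X$ with a function $r:X\to\omega_1$ such that each $x\in X$ has a neighborhood in which all other points have rank less than $r(x)$. Put $\beta^*=\beta$ for finite $\beta$, and $\beta^*=\beta+1$ for infinite $\beta$.
\end{definition}

A ranked space is sequentially compact. Indeed, an accumulation point of least rank of a sequence has a closed neighborhood containing no other accumulation point, and the terms in that neighborhood converge.

\begin{lemma}\label{l.rank}
Let $X_1,\dots,X_n$ be ranked spaces, $x\in\cl A$ in $\prod X_l$, and $\rho=\max_lr(x_l)$. Then $x\in[A]_{\rho^*}$.
\end{lemma}
\begin{proof}
Passing to closed neighborhoods, assume that $x_l$ is the only point of $X_l$ of rank at least $r(x_l)$. Let $A(\beta)$ be the set of all $y\in[A]_{\beta^*}$ such that, for each $l$, either $y_l=x_l$ or $r(y_l)\geq\beta$. Since $A(\rho)\subseteq\{x\}$, it suffices to prove by induction that $x\in\cl{A(\beta)}$. We have $A(0)=A$.

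For $\beta>0$ take a nondecreasing sequence $\beta_k<\beta$ with $\sup(\beta_k+1)=\beta$, and let $U$ be a closed neighborhood of $x$. Choose $y^k\in A(\beta_k)\cap U$ recursively so that in the $l$-th coordinate no value other than $x_l$ is repeated. Pass to a subsequence that converges to some $y\in U$ and in which each coordinate is either constantly $x_l$, or injective and different from $x_l$. In the second case $r(y_l)>r(y^k_l)\geq\beta_k$ for large $k$, so $r(y_l)\geq\beta$. All the points $y^k$ lie in $[A]_{\beta-1}$ if $\beta$ is finite, and in $[A]_\beta$ otherwise. Thus $y\in A(\beta)\cap U$.
\end{proof}

The next lemma is a version of Bashkirov's theorem~\cite{Ba}.

\begin{lemma}[CH]\label{l.bash}
For $1\leq\rho<\omega_1$ there is a ranked space $Z_\rho$ of size at most $\C$, with largest rank $\rho$, such that $\so(Z_\rho)=\rho^*$.
\end{lemma}
\begin{proof}
We construct ranked spaces $X_\alpha$, $\alpha\leq\omega_1$, countable for $\alpha<\omega_1$, whose underlying sets increase and whose rank functions agree. In each of them the points of rank $0$ are dense. They form an inverse system of continuous maps $p^\alpha_\gamma:X_\alpha\to X_\gamma$ that fix the points of $X_\gamma$ and strictly raise the rank of every other point. Start with the ordinal space $X_0=\omega^\rho+1$ and its Cantor--Bendixson rank.

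By CH, and taking all points from a fixed set of size $\omega_1$, list all triples $((y_k),y,\beta)$, where $(y_k)$ is an injective sequence, $y$ is a point and $\beta<\omega_1$, so that each is listed cofinally often. Suppose the triple listed at $\alpha$ satisfies $y_k\to y$ in $X_\alpha$ and $r(y_k)<\beta<r(y)$ for all $k$. (Otherwise put $X_{\alpha+1}=X_\alpha$.) As $X_\alpha$ is metrizable and zero-dimensional, there are disjoint clopen sets $U_k\ni y_k$ that miss $y$, converge to $y$, and contain only points of rank less than $\beta$. Let $X_{\alpha+1}$ be the topological sum of $X_\alpha\setminus\bigcup_kU_{2k}$ and the one-point compactification of $\bigcup_kU_{2k}$. Give the new point rank $\beta$ and map it to $y$. The points of rank $0$ remain dense, since $y$ is in the closure of $\bigcup_kU_{2k+1}$.

At a limit $\alpha$ take the inverse limit. Along a thread the rank drops at each change of value, so every thread is eventually constant. The limit is therefore identified with $\bigcup_{\gamma<\alpha}X_\gamma$. If $U$ witnesses the rank condition at $x$ in $X_\gamma$, then $(p^\alpha_\gamma)^{-1}(U)$ witnesses it in $X_\alpha$. The points of rank $0$ are dense because $(p^\alpha_\gamma)^{-1}(U)\supseteq U$ for every $U$.

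Put $Z_\rho=X_{\omega_1}$. If $y_k\to y$ in $Z_\rho$ and $r(y_k)<\beta$ for all $k$, then $r(y)\leq\beta$. For otherwise we may assume that the sequence is injective. It converges to $y$ in $X_\alpha$ for all large $\alpha<\omega_1$, but this convergence is destroyed at a stage where the triple is listed.

Let $A$ be the dense set of points of rank $0$. By induction, all ranks in $[A]_\beta$ are at most $\beta$ for finite $\beta$, and less than $\beta$ for infinite $\beta$. So a point of rank $\rho$ is not in $[A]_\beta$ for any $\beta<\rho^*$. The upper bound is Lemma~\ref{l.rank}.
\end{proof}

\begin{lemma}[CH]\label{l.powers}
For $1\leq\sigma\leq\omega_1$ there is an infinite compact sequential space $Z$ of size at most $\C$ such that $\so(Z^n)=\sigma$ for all $n\geq1$.
\end{lemma}
\begin{proof}
A successor $\sigma$ is of the form $\rho^*$, and $Z=Z_\rho$ works by Lemmas~\ref{l.rank} and~\ref{l.bash}.

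For a limit $\sigma$, let $Z$ be the one-point compactification of the sum of the spaces $Z_\rho$, $1\leq\rho<\sigma$. It is sequentially compact. Collapsing each $Z_\rho$ to a point maps $Z$ onto the one-point compactification $L$ of a discrete set, and $L$ is a ranked space with ranks $0$ and $1$.

Let $x\in\cl A$ in $Z^n$. If $x_l\in Z_\rho$, replace the $l$-th factor by its clopen subset $Z_\rho$. If $x_l=\infty$, map the $l$-th factor onto $L$. No other point has the same image as $x$. By Lemmas~\ref{l.rank} and~\ref{l.lift}(a), $x\in[A]_\beta$ for some $\beta<\sigma$. Thus $\so(Z^n)\leq\sigma$, and the subspaces $Z_\rho$ give the reverse inequality.
\end{proof}

\section{Embeddings and Martin's Axiom}

\begin{theorem}[CH]\label{t.embed}
Let $Z$ be a separable space, or any space with $|Z|,|C(Z)|\leq\C$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $Z$ is homeomorphic to a closed subspace of a countably compact sequential group.
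\item[\rm(b)] $Z$ is countably compact and sequential, and $Z^n$ is normal for every $n$.
\end{itemize}
If $Z$ is infinite and satisfies {\rm(b)}, the group can be chosen separable, abelian, and of sequential order $\sup_n\so(Z^n)$.
\end{theorem}
\begin{proof}
Lemma~\ref{l.normal} shows that (a) implies (b). Assume (b). A separable sequential space satisfies $|Z|,|C(Z)|\leq\C$, and a finite space embeds in a finite group. So we may assume that $Z$ is as in Section~\ref{s.seed}. By Lemma~\ref{l.seed}, the recursion of Section~\ref{s.rec} applies to the triple built there. By Lemmas~\ref{l.top}, \ref{l.transfer} and~\ref{l.seedorder}, the resulting group $G$ is separable, sequentially compact and sequential, with $\so(G)\leq\sigma=\sup_n\so(Z^n)$.

The subgroup $N$ is bounded in $E_0$, so it keeps its sequentially compact topology and is closed in $G$. The quotient $H=G/N$ is a separable, sequentially compact, sequential group, and $\so(H)\leq\sigma$ by Lemma~\ref{l.lift}(c).

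The set $j(Z')$ is bounded in $E_0$, so the map $y\mapsto j(y)+N$ from $Z'$ to $H$ is continuous. It is constant on the fibers of the quotient map $Z'\to Z$. It therefore induces a continuous $\kappa:Z\to H$. For each $n$ the map
$$Z^n\to H,\qquad(z_0,\dots,z_{n-1})\mapsto\sum_{l<n}2^l\kappa(z_l)$$
is continuous. It is injective, because the $\Q^{(Z)}$-coordinate is constant on the cosets of $N$ in $E_0$, and $\sum2^lz_l\in\Q^{(Z)}$ determines the tuple. By Lemma~\ref{l.lift}(b) it is a closed embedding. The case $n=1$ gives (a), and the general case gives $\so(H)\geq\sigma$.
\end{proof}

\begin{corollary}[CH]\label{c.compact}
Every compact sequential space of size at most $\C$ embeds in a separable countably compact sequential group. Every first countable compact space embeds in a separable countably compact Fr\'echet group.
\end{corollary}
\begin{proof}
A compact space of size at most $\C$ has weight at most $\C$, so it carries at most $\C$ continuous real functions. A first countable compact space has size at most $\C$ by Arhangel'skii's theorem, and its finite powers are Fr\'echet.
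\end{proof}

The next corollary answers Questions~1 and~2 of~\cite{SS}.

\begin{corollary}[CH]\label{c.order}
For every $\sigma\leq\omega_1$ there are a separable countably compact sequential abelian group $H$ and a compact $K\subseteq H$ with $\so(H)=\so(K)=\sigma$.
\end{corollary}
\begin{proof}
For $\sigma=0$ take the trivial group. Otherwise apply Theorem~\ref{t.embed} to the space from Lemma~\ref{l.powers}.
\end{proof}

We now turn to the opposite situation. Recall that $\mathfrak p>\omega_1$ means that every family of $\omega_1$ subsets of a countable set, all of whose finite intersections are infinite, has an infinite pseudo-intersection. The groups below need not be abelian.

\begin{theorem}[$\mathfrak p>\omega_1$]\label{t.p}
Every separable countably compact group of countable tightness is compact and metrizable. Consequently, every countably compact group of countable tightness is Fr\'echet, and all its separable closed subspaces are compact and metrizable.
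\end{theorem}
\begin{proof}
Let $G$ be such a group and $D\subseteq G$ a countable dense set. Being countably compact, $G$ is a dense subgroup of a compact group $K$. It suffices to show that $K$ is metrizable. Suppose it is not. By the Peter--Weyl theorem we can choose $\omega_1$ finite-dimensional representations of $K$ so that the intersections of the kernels strictly decrease. Their diagonal is a continuous open homomorphism $q:K\to L$ onto a compact group of weight exactly $\omega_1$.

We claim that $q(G\cap O)=q(O)$ for every open $O\subseteq K$. Let $x\in O$ and take an open $O'$ with $x\in O'\subseteq\cl{O'}\subseteq O$. Let $\mathcal W$ be a base at $q(x)$ of size $\omega_1$. Since $K$ has no isolated points, the sets $D\cap O'\cap q^{-1}(W)$, $W\in\mathcal W$, have infinite finite intersections. Let $P\subseteq D$ be an infinite pseudo-intersection, and let $g\in G$ be an accumulation point of $P$. Then $g\in\cl{O'}\subseteq O$ and $q(g)\in\bigcap_{W\in\mathcal W}\cl W=\{q(x)\}$. This proves the claim.

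Thus $q|G$ is an open map onto $L$, and so $L$ has countable tightness. A compact group of countable tightness is metrizable~\cite{AT}, which contradicts the choice of $L$.

For the second statement, apply the first to the closed subgroups generated by countable sets.
\end{proof}

\begin{corollary}[MA]
The following are equivalent.
\begin{itemize}
\item[\rm(a)] CH holds.
\item[\rm(b)] Every separable compact sequential space embeds in a countably compact sequential group.
\item[\rm(c)] There is a countably compact sequential group that is not Fr\'echet.
\item[\rm(d)] There is a non metrizable separable countably compact group of countable tightness.
\end{itemize}
\end{corollary}
\begin{proof}
By Corollaries~\ref{c.compact} and~\ref{c.order}, (a) implies (b) and (c). If (b) holds, take the closed subgroup generated by a copy of the double arrow space. If (c) holds, take the closed subgroup generated by a countable set whose closure is not its set of sequential limits. In both cases we obtain (d). If CH fails, then MA gives $\mathfrak p>\omega_1$, and (d) fails by Theorem~\ref{t.p}.
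\end{proof}

Some problems remain. The first is related to Question~3 of~\cite{SS}, on indestructibility by Cohen forcing, which is not addressed here. By Theorem~\ref{t.p}, a positive answer requires $\mathfrak p=\omega_1$.

\begin{question}
Is the existence of a countably compact sequential non Fr\'echet group consistent with $\neg$CH?
\end{question}

\begin{question}
Does CH imply that compact sequential spaces of all cardinalities embed in countably compact sequential groups?
\end{question}

\begin{question}
Which compact spaces embed, under CH, in countably compact sequential boolean groups?
\end{question}

\begin{thebibliography}{99}
\bibitem{AT} A.~Arhangel'skii and M.~Tkachenko, {\em Topological groups and related structures}, Atlantis Press, 2008.
\bibitem{Ba} A.~I.~Bashkirov, {\em The classification of quotient maps and sequential bicompacta}, Soviet Math. Dokl. 15 (1974), 1104--1109.
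\bibitem{En} R.~Engelking, {\em General topology}, Heldermann, 1989.
\bibitem{Gl} I.~Glicksberg, {\em Stone--\v Cech compactifications of products}, Trans. Amer. Math. Soc. 90 (1959), 369--382.
\bibitem{HJ} A.~Hajnal and I.~Juh\'asz, {\em A separable normal topological group need not be Lindel\"of}, General Topology Appl. 6 (1976), 199--205.
\bibitem{HS} M.~Hru\v s\'ak and A.~Shibakov, {\em Convergent sequences in topological groups}, Ann. Pure Appl. Logic 172 (2021).
\bibitem{No} N.~Noble, {\em The continuity of functions on Cartesian products}, Trans. Amer. Math. Soc. 149 (1970), 187--198.
\bibitem{NS} T.~Nogura and A.~Shibakov, {\em Sequential order of product spaces}, Topology Appl. 65 (1995), 271--285.
\bibitem{PZ} I.~Protasov and E.~Zelenyuk, {\em Topologies on groups determined by sequences}, VNTL, Lviv, 1999.
\bibitem{Sha} D.~Shakhmatov, {\em Convergence in the presence of algebraic structure}, in: Recent progress in general topology II, North-Holland, 2002, 463--484.
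\bibitem{SS} D.~Shakhmatov and A.~Shibakov, {\em Countably compact groups and sequential order}, arXiv:1903.08041.
\bibitem{Shi1} A.~Shibakov, {\em No interesting sequential groups}, arXiv:1604.08868.
\bibitem{Shi2} A.~Shibakov, {\em Precompact groups and convergence}, arXiv:1903.09236.
\end{thebibliography}

\end{document}
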